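\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Neumann Homogenization with a Singular Drift via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillen and Schwab on periodic homogenization in a strip, for linear elliptic equations with a centered singular drift and oscillatory Neumann data. A comparison of strips of different widths shows that the supremum and the infimum of the solution on the Neumann boundary both converge. It then suffices to show that they are close along one sequence of scales, which follows from a H\"older estimate and Dirichlet's approximation theorem. The proof uses neither nonlocal operators nor a homogenization theorem in the interior, and it applies to every normal direction.
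\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of The Main Result}
This paper concerns the limit, as $\ep\to0$, of the bounded solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\Tr(A(\frac x\ep)D^2u^\ep)+\frac1\ep B(\frac x\ep)\cdot\nabla u^\ep=0&\text{in }\Sigma^1\\
u^\ep=0&\text{on }\Sigma_1\\
\partial_nu^\ep=g(\frac x\ep)&\text{on }\Sigma_0.
\end{cases}
\end{equation}
Here $n\in\R^{d+1}$ is a unit vector, $\partial_n=n\cdot\nabla$, and
\[
\Sigma^r=\{x\in\R^{d+1}:0<x\cdot n<r\},\qquad \Sigma_r=\{x\in\R^{d+1}:x\cdot n=r\}.
\]
For irrational $n$ and centered $B$, Guillen and Schwab \cite[Theorem 1.1]{GS2} identified the limit as the solution of
\begin{equation}\label{eq:eff}
\begin{cases}
\Tr(\bar AD^2\bar u)=0&\text{in }\Sigma^1\\
\bar u=0&\text{on }\Sigma_1\\
\partial_n\bar u=\bar g&\text{on }\Sigma_0,
\end{cases}
\end{equation}
where $\bar g$ is a constant and $\bar A$ is the effective matrix of the interior equation, recalled in \eqref{eq:Abar}. We give a simpler proof of their theorem, in the following form.

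\begin{thm}\label{thm:main}
Let $A$, $B$, $g$ be $\Z^{d+1}$ periodic and of class $C^\gamma$ for some $\gamma\in(0,1)$. Suppose that $A$ is symmetric and uniformly elliptic, and that $B$ has mean zero for the invariant measure (Assumptions \ref{as:coef} and \ref{as:center}). Let $n$ be any unit vector. Then there is a unique constant $\bar g$ such that $u^\ep$ converges uniformly in $\overline{\Sigma^1}$ to
\[
\bar u(x)=\bar g\,(x\cdot n-1),
\]
which is the unique bounded solution of \eqref{eq:eff}.
\end{thm}

\begin{rem}
As in \cite{GS2}, the matrix $\bar A$ is uniquely determined by the classical interior theory and depends only on $A$ and $B$. The affine function $\bar u$ would satisfy \eqref{eq:eff} with any matrix, so the content of the theorem is the convergence.
\end{rem}

Theorem \ref{thm:main} will be a direct consequence of the corresponding statement on the boundary.

\begin{thm}\label{thm:bdry}
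Under the same assumptions, $u^\ep|_{\Sigma_0}$ converges uniformly to a constant $\bar c$.
\end{thm}

\subsection{Heuristics}
The drift prevents affine functions from being solutions. After the addition of a periodic corrector they are solutions again, and they have moved by only $O(\ep)$. With this in hand there are four steps.
\begin{itemize}
\item Build one barrier out of the correctors. It controls solutions in terms of their Neumann data (Section \ref{sec:barrier}).
\item Show that $\sup_{\Sigma_0}u^\ep$ and $\inf_{\Sigma_0}u^\ep$ are almost monotone in $\ep$, and hence converge (Section \ref{sec:width}).
\item Use the same barrier to carry the interior Harnack inequality to $\Sigma_0$, which gives a H\"older estimate (Section \ref{sec:holder}).
\item Compare $u^\ep$ with its lattice translates, for a well chosen sequence of values of $\ep$, to see that the two limits agree (Section \ref{sec:proofs}).
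\end{itemize}

\subsection{Comments on the method}
The proof in \cite{GS2} turns \eqref{eq:main} into an almost periodic integro-differential equation on $\Sigma_0$. It uses a rate of convergence for the Dirichlet problem, comparison results for the Dirichlet-to-Neumann operators, the convergence of the barriers as the strip widens, a separate argument for the uniqueness of subsequential limits, and the perturbed test function method. None of these is needed here. We quote only Schauder theory, basic properties of the invariant measure, Moser's interior Harnack inequality, and Dirichlet's theorem.

The translation step in \cite{GS2} also relies on \cite[Corollary 4.6]{GS2}. In microscopic variables, that corollary bounds the H\"older seminorm of the gradient independently of $\ep$. It is deduced from estimates for equations with a bounded drift, whose right hand side contains the oscillation of the solution, and we do not see how these alone give a uniform bound. We do not use it. The weaker Proposition \ref{prop:holder}, which we prove in full, is enough because we are free to choose the scales.

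Several ingredients come from earlier work. Translation by lattice vectors that lie near the boundary is the method of \cite{CKL,CK1} and \cite[Lemma 6.1]{GS2}. Those papers also compare strips of two widths, once the solution is known to be nearly constant on hyperplanes; we do so beforehand, for the supremum and the infimum separately. The half-space solution and the exponential comparison function in Section \ref{sec:barrier} appear in \cite[Section 4]{GS2}. Combining an interior Harnack inequality with a barrier is a classical route to boundary H\"older estimates for oblique problems; see \cite{LT,Li}. Dirichlet's theorem was used for boundary layers by Feldman and Kim \cite{FK}.

\section{Background and Assumptions}

\subsection{Background}
The interior homogenization of \eqref{eq:main} is treated in the book of Bensoussan, Lions and Papanicolaou \cite[Chapter 3]{BLP}. We mention only the work closest to ours, and refer to \cite[Section 2]{GS2} for more.

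\textbf{The rational case.} When the coefficients are periodic along the boundary, one can look for a periodic boundary corrector. This setting was studied by Tanaka \cite{Ta}, Arisawa \cite{Ar}, and Barles, Da Lio, Lions and Souganidis \cite{BDLS}.

\textbf{Equations without drift.} Irrational directions were treated for fully nonlinear equations by Choi, Kim and Lee \cite{CKL} and by Choi and Kim \cite{CK1}; an integro-differential proof is in \cite{GS1}. Choi and Kim \cite{CK2} later allowed oscillatory oblique boundary conditions. In all of these papers affine functions solve the interior equation.

\textbf{The divergence structure.} After multiplication by the invariant measure, the interior equation can be put in divergence form. This goes back to \cite{BLP} and Avellaneda and Lin \cite{AL}, is recorded in \cite[Appendix A.5]{GS2}, and was used by Jing and Zhang \cite{JZ} to obtain uniform estimates for the Dirichlet problem. The boundary condition in \eqref{eq:main} is in general not co-normal for the resulting operator. We use this structure only for the interior Harnack inequality.

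\subsection{Assumptions}
Let $\T=\R^{d+1}/\Z^{d+1}$ and $Lw=\Tr(A(y)D^2w)+B(y)\cdot\nabla w$.

\begin{assume}\label{as:coef}
$A$, $B$ and $g$ belong to $C^\gamma(\T)$. The matrix $A$ is symmetric, and $\lambda\,\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}$ with $\lambda>0$.
\end{assume}

Let $m>0$ be the invariant density: $\int_\T m=1$ and $\int_\T m\,L\phi=0$ for all $\phi\in C^2(\T)$.

\begin{assume}\label{as:center}
$\int_\T B\,m=0$.
\end{assume}

By the Fredholm alternative (Proposition \ref{prop:torus}) there is $\chi\in C^{2,\gamma}(\T;\R^{d+1})$ with $L\chi=-B$. Thus
\[
H(y):=y+\chi(y)\qquad\text{satisfies}\qquad LH=0,
\]
and $\nabla H$ is periodic. The effective matrix is
\begin{equation}\label{eq:Abar}
\bar A_{ij}=\int_\T (A\nabla H_i\cdot\nabla H_j)\,m;
\end{equation}
see \cite{BLP,JZ}. It is positive definite, since $\xi\cdot H$ is not constant when $\xi\ne0$.

\subsection{Notation}
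\begin{itemize}
\item $t=t(y)=y\cdot n$, $h=H\cdot n$ and $K=\sup|\chi|$. Hence $Lh=0$ and $|h-t|\le K$.
\item $B_r(z)$ is an open ball, and $B_r^+(z)=B_r(z)\cap\{t>0\}$ for $z\in\Sigma_0$.
\item Constants $C$, $C_i$, $c$ are positive and depend only on $d$, $\gamma$, $A$, $B$ and $n$.
\item Solutions in a strip are bounded, $C^2$ in the interior, and $C^1$ up to the boundary.
\end{itemize}

\section{Main Ideas of The Proof}

We work in microscopic variables. For $R=1/\ep\geq1$, the function $V_R(y)=Ru^\ep(y/R)$ solves
\begin{equation}\label{eq:V}
LV_R=0\ \text{ in }\Sigma^R,\qquad V_R=0\ \text{ on }\Sigma_R,\qquad\partial_nV_R=g\ \text{ on }\Sigma_0.
\end{equation}
Define
\[
c_R^+=\frac1R\sup_{\Sigma_0}V_R,\qquad c_R^-=\frac1R\inf_{\Sigma_0}V_R.
\]
Theorem \ref{thm:bdry} says that $c_R^+$ and $c_R^-$ have a common limit. The maximum principle will show that each has a limit, so it is enough to find one sequence of widths along which $c_R^+-c_R^-\to0$.

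By density we may take $g$ smooth. For some $\alpha\in(0,1)$, the oscillation of $V_R$ on a half ball of radius $r$ is $O(R(r/R)^\alpha)$, and therefore $D^2V_R=O(R^{1-\alpha})$ near $\Sigma_0$. For infinitely many $q$, every point of $\Sigma_0$ is within $O(q)$ of a lattice vector of height $O(1/q)$. Translating $V_R$ by such a vector preserves the equation and changes the Neumann data by $O(R^{1-\alpha}/q)$. This leads to
\[
c_R^+-c_R^-\le C\Big(\frac qR\Big)^\alpha+C\,\frac{R^{1-\alpha}}q+\frac CR,
\]
which is small when $R^{1-\alpha}\ll q\ll R$. We choose $q$ first and then choose $R$ to fit.

\section{The Construction of a Barrier and a Bound for $\norm{u^\ep}_{L^\infty}$}\label{sec:barrier}

In this section $D$ is either an open ball or $\R^{d+1}$, and
\[
U=\Sigma^r\cap D,\qquad\Gamma=\Sigma_0\cap D.
\]
Fix $\sigma\ge1$ with $\lambda\sigma^2-\sigma\sup|B|\ge1$. Then $L(e^{\sigma t})\ge1$ in $\{t\geq0\}$.

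\begin{lem}[Maximum principle]\label{lem:MP}
Let $w\in C^2(U)\cap C^1(\overline U)$ be bounded, with $Lw\ge0$ in $U$ and $w\le0$ on $\partial U\setminus\Gamma$. Suppose that at each point of $\Gamma$ either $w\le0$ or $\partial_nw\ge0$. Then $w\le0$ in $\overline U$.
\end{lem}

\begin{proof}
For small $\eta>0$, the function $b=e^{\sigma r}-e^{\sigma t}+\eta\sqrt{1+|y|^2}$ is positive in $\overline{\Sigma^r}$, tends to infinity there as $|y|\to\infty$, and satisfies $Lb<0$ in $\Sigma^r$ and $\partial_nb<0$ on $\Sigma_0$. Let $\delta>0$. If $w-\delta b$ is positive somewhere, it attains a positive maximum at a point of $\overline U$, and $w>0$ at that point. The point is not in $U$, where $L(w-\delta b)>0$. It is not in $\partial U\setminus\Gamma$, where $w\le0$. It is not in $\Gamma$, since there we would have $\partial_n(w-\delta b)>0$. Hence $w\le\delta b$, and we let $\delta\to0$.
\end{proof}

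\subsection{The barrier}

\begin{prop}[Barrier]\label{prop:barrier}
There is a constant $C_0$ such that for each $r\ge1$ there exists $\Psi_r\in C^2(\overline{\Sigma^r})$ with
\[
L\Psi_r=-\frac1r\ \text{ in }\Sigma^r,\qquad\partial_n\Psi_r\le-1\ \text{ on }\Sigma_0,\qquad0\le\Psi_r\le C_0r.
\]
\end{prop}

Applying Lemma \ref{lem:MP} to $w-\delta\Psi_r$ gives the estimate that is used in the rest of the paper.

\begin{prop}[Estimate for the Neumann problem]\label{prop:est}
Let $r\ge1$, $\delta\ge0$, and let $w\in C^2(U)\cap C^1(\overline U)$ be bounded. If
\[
Lw\ge-\frac\delta r\ \text{ in }U,\qquad\partial_nw\ge-\delta\ \text{ on }\Gamma,\qquad w\le0\ \text{ on }\partial U\setminus\Gamma,
\]
then $w\le C_0\delta r$ in $\overline U$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
We need substitutes for the functions $t$ and $t^2$.

Let $\psi_j$ solve $L\psi_j=0$ in $B_j^+(0)$ with $\psi_j=t$ on the boundary. By the maximum principle, $\psi_j\ge0$ and $|\psi_j-h|\le K$. By the Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\{t\ge0\})$ to a function $\psi\ge0$ with
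\[
L\psi=0,\qquad\psi=0\ \text{ on }\Sigma_0,\qquad|\psi-t|\le2K.
\]
In particular $\psi\ge1$ on $\Sigma_{t_0}$, where $t_0=2K+1$. Lemma \ref{lem:MP} gives $\psi\ge e^{-\sigma t_0}(e^{\sigma t}-1)$ in $\Sigma^{t_0}$. Both sides vanish on $\Sigma_0$, so
\[
\partial_n\psi\ge\sigma e^{-\sigma t_0}>0\quad\text{on }\Sigma_0.
\]

Next, $L(h^2)=2A\nabla h\cdot\nabla h$ belongs to $C^\gamma(\T)$, and its mean with respect to $m$ is $a=2\bar An\cdot n>0$. By Proposition \ref{prop:torus} there is $\zeta\in C^{2,\gamma}(\T)$ such that $G=(h^2+\zeta)/a$ solves $LG=1$. We have $|G|\le Cr^2$ in $\Sigma^r$. Since $|h|\le K$ on $\Sigma_0$, we also have $|\nabla G|\le C$ on $\Sigma_0$.

Now set $\Psi_r=C''r-C'\psi-G/r$. Choose $C'$ so large that $\partial_n\Psi_r\le-1$ on $\Sigma_0$, and then $C''$ so large that $\Psi_r\ge0$ in $\Sigma^r$. Both choices are independent of $r\geq1$, and $\Psi_r\le Cr$.
\end{proof}

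\subsection{The uniform bound}
Proposition \ref{prop:est}, applied to $\pm V_R$, yields the following.

\begin{cor}\label{cor:sup}
For $R\ge1$ we have $\norm{V_R}_{L^\infty}\le C_0R\norm g_{L^\infty}$. In particular $|c_R^\pm|\le C_0\norm g_{L^\infty}$.
\end{cor}

\section{Structural Features of $V_R$}

Throughout this section we normalize $\norm g_{L^\infty}\le1$.

\subsection{Dependence on the width of the strip}\label{sec:width}

\begin{lem}[Affine bounds]\label{lem:affine}
For $R\ge1$,
\[
c_R^-(R-t)-C\le V_R\le c_R^+(R-t)+C\qquad\text{in }\overline{\Sigma^R}.
\]
\end{lem}

\begin{proof}
The function $V_R-c_R^+(R-h)-K|c_R^+|$ is annihilated by $L$ and is nonpositive on $\Sigma_0\cup\Sigma_R$. By Lemma \ref{lem:MP} it is nonpositive in the strip. Since $|h-t|\le K$ and $|c_R^+|\le C_0$, the upper bound follows. For the lower bound, replace $g$ by $-g$.
\end{proof}

\begin{lem}[Almost monotonicity]\label{lem:mono}
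If $1\le R\le S$, then
\[
c_R^--\frac CR\le c_S^-\le c_S^+\le c_R^++\frac CR.
\]
Consequently, the limits $\bar c^{\,\pm}=\lim_{R\to\infty}c_R^\pm$ exist.
\end{lem}

\begin{proof}
The difference $V_S-V_R$ is annihilated by $L$ in $\Sigma^R$ and has zero normal derivative on $\Sigma_0$. On $\Sigma_R$ it equals $V_S$, which is at most $c_S^+(S-R)+C$ by Lemma \ref{lem:affine}. By Lemma \ref{lem:MP} the same bound holds on $\Sigma_0$. Taking the supremum over $\Sigma_0$,
\[
Sc_S^+\le Rc_R^++c_S^+(S-R)+C,
\]
that is, $c_S^+\le c_R^++C/R$. It follows that $\limsup_{S\to\infty}c_S^+\le\liminf_{R\to\infty}c_R^+$, so the bounded function $R\mapsto c_R^+$ converges. For $c_R^-$, replace $g$ by $-g$.
\end{proof}

\subsection{A H\"older estimate}\label{sec:holder}

\begin{prop}[Decay of oscillation]\label{prop:holder}
There is $\alpha\in(0,1)$, depending only on $d,\gamma,A,B,n$, such that for all $z\in\Sigma_0$ and $K+2\le r\le R$,
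\[
\osc_{B_r^+(z)}V_R\le CR\Big(\frac rR\Big)^\alpha.
\]
\end{prop}

\begin{proof}
Write $\omega(r)$ for the left hand side. Let $\ell\ge8$ be an integer, to be fixed below, and let $N=\ell+1$. Suppose first that $K+2\le r\le R/N$. One of the two functions
\[
V_R-\inf_{B^+_{Nr}(z)}V_R,\qquad\sup_{B^+_{Nr}(z)}V_R-V_R
\]
is at least $\omega(Nr)/2$ at the point $z+rn$. Call it $w$. Then $w\ge0$ and $Lw=0$ in $B_{Nr}^+(z)$, and $|\partial_nw|\le1$ on $\Sigma_0$.

Every ball of radius $r$ centered on $\Sigma_r\cap\overline{B_{\ell r}(z)}$ lies in $B^+_{Nr}(z)$. The Harnack inequality (Proposition \ref{prop:harnack}), applied along a chain of at most $3\ell$ such balls, gives $\kappa=\kappa(\ell)\in(0,1)$, independent of $r$, $R$ and $z$, with
\begin{equation}\label{eq:top}
w\ge\mu:=\tfrac12\kappa\,\omega(Nr)\qquad\text{on }\Sigma_r\cap\overline{B_{\ell r}(z)}.
\end{equation}

To bring this bound down to $\Sigma_0$, consider
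\[
P(y)=1-\frac{4|H(y)-z|^2}{(\ell r)^2}.
\]
We have $P\le1$. Since $|H(y)-y|\le r$ and $\ell\ge8$, we also have $P\le0$ on $\partial B_{\ell r}(z)$ and $P\ge3/4$ in $B_r(z)$. Since $LH=0$ and $\nabla H$ is bounded, there is $C_1$, independent of $\ell$, such that
\[
|\nabla P|\le\frac{C_1}{\ell r},\qquad|LP|\le\frac{C_1}{(\ell r)^2}\qquad\text{in }B_{\ell r}(z).
\]
Take $U=\Sigma^r\cap B_{\ell r}(z)$. By \eqref{eq:top} and $w\geq0$, the function $\mu P-w$ is nonpositive on $\partial U\setminus\Gamma$. It therefore satisfies the hypotheses of Proposition \ref{prop:est} with $\delta=1+C_1\mu/(\ell r)$, and so
\[
\mu P-w\le C_0r+\frac{C_0C_1}\ell\,\mu\qquad\text{in }U.
\]
Fix $\ell\ge4C_0C_1$. Then $w\ge\mu/2-C_0r$ in $B_r^+(z)$, while $w\le\omega(Nr)$ there. Hence
\[
\omega(r)\le\Big(1-\frac\kappa4\Big)\omega(Nr)+C_0r\le N^{-\alpha}\omega(Nr)+C_0r
\]
for a sufficiently small $\alpha\in(0,1)$.

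For any $r\in[K+2,R]$, let $j\ge0$ be the integer with $N^jr\le R<N^{j+1}r$. Iterating $j$ times and using Corollary \ref{cor:sup},
\[
\omega(r)\le N^{-j\alpha}\omega(N^jr)+C_0r\sum_{i=0}^{j-1}N^{i(1-\alpha)}\le CRN^{-j\alpha}\le CR\Big(\frac rR\Big)^\alpha.\qedhere
\]
\end{proof}

\section{The Proofs of Theorems \ref{thm:bdry} and \ref{thm:main}}\label{sec:proofs}

\subsection{Lattice points near $\Sigma_0$}

\begin{lem}\label{lem:lattice}
There are a constant $C_2$ and arbitrarily large integers $q$ with the following property: for every $z\in\Sigma_0$ there is $k\in\Z^{d+1}$ such that
\[
|k-z|<C_2q\qquad\text{and}\qquad0\le k\cdot n\le\frac4q.
\]
\end{lem}

\begin{proof}
If $n\in\R\Z^{d+1}$, then $\Z^{d+1}\cap\Sigma_0$ is a lattice of full rank in $\Sigma_0$, and every large $q$ works. Otherwise, after relabeling the coordinates, $n_1\ne0$ and $\theta=n_2/n_1$ is irrational. By Dirichlet's theorem there are reduced fractions $p/q$, with $q$ arbitrarily large, such that $|\theta-p/q|<q^{-2}$. As $p$ and $q$ are coprime, the numbers $i+jp/q$ with $i\in\Z$ and $j\in\{0,\dots,q-1\}$ are all the multiples of $1/q$. Hence every real number is within $2/q$ of some $i+j\theta$ with such $i$ and $j$.

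Given $z$, take $k_0\in\Z^{d+1}$ with $|k_0-z|\le\sqrt{d+1}$, so that also $|k_0\cdot n|\le\sqrt{d+1}$. Choose $i$ and $j$ as above with
\[
\Big|\,i+j\theta-\frac{2/q-k_0\cdot n}{n_1}\Big|\le\frac2q.
\]
Then $|i|+|j|\le Cq$, and $k=k_0+ie_1+je_2$ satisfies $|k\cdot n-2/q|\le2/q$.
\end{proof}

\subsection{Flatness along a sequence of widths}

\begin{lem}\label{lem:flat}
Suppose that $\norm g_{C^2}\le1$. Let $q$ be a sufficiently large integer as in Lemma \ref{lem:lattice}, and define $R$ by $q=R^{1-\alpha/2}$. Then
\[
c_R^+-c_R^-\le CR^{-\alpha^2/2}.
\]
\end{lem}

\begin{proof}
Write $V=V_R$. For large $q$ we have $4/q<1$ and $K+2\le C_2q\le R$. Proposition \ref{prop:holder} with $r=K+2$ and the local Schauder estimate \eqref{eq:schauder} give
\begin{equation}\label{eq:D2}
|D^2V|\le CR^{1-\alpha}\qquad\text{in }\Sigma^1.
\end{equation}
Fix $z\in\Sigma_0$, let $k$ be given by Lemma \ref{lem:lattice}, and put $s=k\cdot n\in[0,4/q]$. By periodicity,
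\[
W=V(\cdot+k)-V\qquad\text{solves}\qquad LW=0\ \text{ in }\Sigma^{R-1}.
\]
Lemma \ref{lem:affine} shows that $|V|\le C$ in $\{R-1\le t\le R\}$, so $|W|\le C$ on $\Sigma_{R-1}$. For $y\in\Sigma_0$, write $y+k=y'+sn$ with $y'\in\Sigma_0$. Then $\partial_nV(y)=g(y)=g(y'+sn)$ and $\partial_nV(y')=g(y')$, so by \eqref{eq:D2},
\[
|\partial_nW(y)|\le|\partial_nV(y'+sn)-\partial_nV(y')|+|g(y')-g(y'+sn)|\le\frac{CR^{1-\alpha}}q.
\]
Proposition \ref{prop:est}, applied to $\pm W-C$ in $\Sigma^{R-1}$, now gives $|W|\le C+CR^{2-\alpha}/q$. Combining this with Proposition \ref{prop:holder} for $r=C_2q$, we find
\[
\frac{|V(z)-V(0)|}R\le\frac{|V(z)-V(k)|+|W(0)|}R\le C\Big(\frac qR\Big)^\alpha+\frac{CR^{1-\alpha}}q+\frac CR.
\]
The right hand side equals $C(R^{-\alpha^2/2}+R^{-\alpha/2}+R^{-1})$, and $z\in\Sigma_0$ was arbitrary.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
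By Lemma \ref{lem:mono} and linearity, the limits $\bar c^{\,\pm}(g)$ exist for every $g\in C^\gamma(\T)$. By Lemma \ref{lem:flat}, applied to a positive multiple of $g$, they agree when $g\in C^2(\T)$. Corollary \ref{cor:sup}, applied to the data $g-\tilde g$, gives
\[
|\bar c^{\,\pm}(g)-\bar c^{\,\pm}(\tilde g)|\le C_0\norm{g-\tilde g}_{L^\infty}.
\]
Since $C^2(\T)$ is dense in the uniform norm, $\bar c^{\,+}(g)=\bar c^{\,-}(g)=:\bar c$ for every $g\in C^\gamma(\T)$. Finally, $c^-_{1/\ep}\le u^\ep\le c^+_{1/\ep}$ on $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\norm g_{L^\infty}\le1$. In the original variables, Lemma \ref{lem:affine} reads
\[
c^-_{1/\ep}(1-x\cdot n)-C\ep\le u^\ep(x)\le c^+_{1/\ep}(1-x\cdot n)+C\ep\qquad\text{in }\overline{\Sigma^1}.
\]
Hence $u^\ep\to\bar u:=\bar c\,(1-x\cdot n)$ uniformly. This function solves \eqref{eq:eff} with $\bar g=-\bar c$, and $\bar g=\partial_n\bar u$ is determined by the limit. It is the only bounded solution, by Lemma \ref{lem:MP} for the operator $\Tr(\bar AD^2\,\cdot\,)$.
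\end{proof}

\begin{rem}
The proof is quantitative. The width $R$ in Lemma \ref{lem:flat} lies between $q$ and $q^2$. If $\norm g_{C^2}\le1$, Lemmas \ref{lem:affine}, \ref{lem:mono} and \ref{lem:flat} therefore give $\norm{u^\ep-\bar u}_{L^\infty}\le Cq^{-\alpha^2/2}$ for all $\ep\le q^{-2}$.
\end{rem}

\section{A Natural Question}

Periodicity enters Lemma \ref{lem:flat} through the balance between the distance $O(q)$ and the height $O(1/q)$. General almost periodic coefficients have no such balance, and our argument does not answer the question about them in \cite[Section 8]{GS2}. For periodic coefficients, can \eqref{eq:D2} be improved to a bound that is independent of $R$, for every direction $n$?

\appendix

\section{Standard Facts}

\subsection{The invariant measure and Schauder theory}

\begin{prop}\label{prop:torus}
Under Assumption \ref{as:coef}:
\begin{itemize}
\item[(i)] If $f\in C^\gamma(\T)$ and $\int_\T fm=0$, then $L\zeta=f$ has a solution $\zeta\in C^{2,\gamma}(\T)$.
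\item[(ii)] The density $m$ is H\"older continuous and strictly positive.
\end{itemize}
\end{prop}

For (i), the operator $L:C^{2,\gamma}(\T)\to C^\gamma(\T)$ is Fredholm of index zero, and its kernel consists of the constants by the strong maximum principle. Its range is therefore the hyperplane annihilated by $m$. Part (ii) is the local regularity and Harnack inequality for the adjoint equation with H\"older coefficients \cite[Theorem 3.1 and Corollary 3.7]{BS}; see also \cite{Sj} and \cite[Section 2]{JZ}.

\begin{prop}\label{prop:schauder}
Under Assumption \ref{as:coef}, problem \eqref{eq:V} has a bounded solution $V_R\in C^2(\Sigma^R)\cap C^1(\overline{\Sigma^R})$. If $g\in C^2(\T)$, then $V_R$ is $C^2$ up to $\Sigma_0$, and for $R\ge2$ and $z\in\Sigma_0$,
\begin{equation}\label{eq:schauder}
\sup_{B_1^+(z)}|D^2V_R|\le C\Big(\osc_{B_2^+(z)}V_R+\norm g_{C^2}\Big).
\end{equation}
\end{prop}

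This is linear Schauder theory; see \cite[Section 6.7]{GT} and \cite{Li}. Estimate \eqref{eq:schauder} is the local boundary estimate at unit scale, applied to $V_R-V_R(z)$. Existence is a statement at fixed $R$. For smooth $g$ it follows from the method of continuity, with the a priori bound supplied by Lemma \ref{lem:MP} and the function $e^{\sigma R}-e^{\sigma t}$. For $g\in C^\gamma$ one approximates and uses the local $C^{1,\gamma}$ estimate. Uniqueness follows from Lemma \ref{lem:MP}. In Proposition \ref{prop:barrier} we also used the solvability of the Dirichlet problem in a half ball, with local $C^{2,\gamma}$ estimates up to the flat part of the boundary \cite[Theorem 6.13, Lemma 6.18, Corollary 6.7]{GT}.

\subsection{The divergence structure and the interior Harnack inequality}

\begin{prop}\label{prop:harnack}
For every $r>0$ and $y\in\R^{d+1}$, every nonnegative $w\in C^2(B_r(y))$ with $Lw=0$ satisfies
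\[
\sup_{B_{r/2}(y)}w\le C\inf_{B_{r/2}(y)}w.
\]
\end{prop}

\begin{proof}
We recall the reduction of \cite{BLP,AL,JZ}, summing over repeated indices. By Assumption \ref{as:center} we can solve
\[
\Delta\phi_j=mB_j-\partial_i(mA_{ij})\qquad\text{on }\T.
\]
Since $mA$ and $mB$ are H\"older continuous, $\nabla\phi_j$ is bounded. The equation for $m$ says that $\Delta(\partial_j\phi_j)=0$, so $\partial_j\phi_j$ is constant. The matrix
\[
Q_{ij}=mA_{ij}+\partial_i\phi_j-\partial_j\phi_i
\]
is thus bounded, has the uniformly positive symmetric part $mA$, and satisfies $\partial_iQ_{ij}=mB_j$ in the sense of distributions. Hence $\partial_i(Q_{ij}\partial_jw)=mLw=0$ weakly. Moser's theorem \cite[Theorem 8.20]{GT} gives the stated inequality for nonnegative weak solutions of any such equation, with $Q$ not necessarily symmetric. As there are no lower order terms, the constant depends only on the dimension and on the ellipticity bounds of $Q$, and not on $r$.
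\end{proof}

\end{document}
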